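\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\I{{\mathbb I}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\U{{\mathbb U}}
\def\V{{\mathbb V}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\N{{\mathcal N}}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\Rr{{\mathcal R}}
\def\RB{{\mathcal R}^{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title[The free Lukacs theorem]{The free Lukacs theorem without moment assumptions and its operator-valued form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
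We prove that the sum of free, positive, non-degenerate random variables is free from their quotients, on the support of the sum, if and only if the variables are free Poisson with a common jump size. No moments are assumed, the sum may be singular, and all positive rates occur. This is the scalar case of an Olkin--Rubin theorem for variables which are free over an arbitrary subalgebra. The main tool is a bound for the parallel sum of free operators. We also prove a characterization without invariance of the quotient.
\end{abstract}
\maketitle

\section{Introduction}
Lukacs \cite{Lukacs} proved that for independent, positive, non-degenerate random variables $X$ and $Y$, the sum $X+Y$ is independent of the quotient $X/(X+Y)$ exactly when $X$ and $Y$ are Gamma distributed with a common scale. His theorem requires no moments and covers all shape parameters.

For random matrices the Gamma law is replaced by the Wishart law, whose scale is itself a matrix. Olkin and Rubin \cite{OR} characterized it under the additional assumption that the law of the quotient is invariant under rotations (see also \cite{CL}). Bobecka and Weso\l{}owski \cite{BW} replaced invariance by the existence of smooth positive densities, and Ko\l{}odziejek \cite{Kol} showed that continuous positive densities suffice.

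In free probability one considers free positive $\X,\Y$ and
\[
\V=\X+\Y,\qquad \U=\V^{-1/2}\X\V^{-1/2}.
\]
Capitaine and Casalis \cite{CC} proved asymptotic freeness of the sum and the quotient of Wishart matrices. Szpojankowski \cite{Sz} proved that $\U$ and $\V$ are free when $\X$ and $\Y$ are free Poisson with a common jump size and total rate greater than one. A shorter proof is given in \cite{SW}. Recently Ejsmont, Hasebe and H\k{e}\'cka-J\k{e}draszczyk \cite[Theorem 4.3]{EHH} extended this result to $n$ summands, again with total rate greater than one. The converse is due to Bo\.zejko and Bryc \cite[Proposition 3.5]{BB}, who assume that $\X$ and $\Y$ are bounded and that $\V$ has a bounded inverse. Regression characterizations for unbounded variables were obtained in \cite{EFS}. They are expressed through conditional moments of the variables, and so they presuppose integrability.

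In this paper we remove these restrictions. Corollary \ref{scalar} is an equivalence valid for arbitrary positive operators affiliated with a finite von Neumann algebra, for any number of summands and for all rates. When $\V$ has a kernel, freeness is understood in the algebra compressed by the support of $\V$.

We deduce this from an operator-valued result, Theorem \ref{main}. Let $\X_1,\ldots,\X_n$ be free over a von Neumann subalgebra $\B$, which plays the part of the deterministic matrices. Apart from trivial cases, the quotients are free from the algebra generated by $\B$ and the sum if and only if
\[
\X_i=b^{1/2}\PP_i\, b^{1/2},
\]
where the scale $b$ is a positive, possibly unbounded operator affiliated with $\B$, and the $\PP_i$ are free Poisson, free from each other and from $\B$. Freeness of the quotients from $\B$ corresponds to rotational invariance, so this is a free Olkin--Rubin theorem.

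We then drop invariance and assume only that $\U$ and $\V$ are free \emph{over} $\B$. Theorem \ref{noinv} gives the same conclusion under a non-degeneracy condition, which is also necessary for it. For a matrix algebra $\B$ the condition says that the entries of $\U$ satisfy no affine relation. In this part we assume that $\V$ is bounded and invertible, or else that $\B$ is finite-dimensional and $\X,\Y$ are injective.

Two ingredients are adapted from earlier work. The direct implication rests on the compression theorem of Nica and Speicher \cite{NS96}, as does the proof in \cite{EHH}. For bounded variables, the passage from two regressions to cumulants is an operator-valued version of the method of \cite{BB}. The new steps are the proof that the variables are automatically bounded up to a scale, and the argument which removes invariance.

Section 2 collects the facts we need. In Section 3 we estimate the parallel sum and deduce boundedness. Section 4 contains the main theorem, and Section 5 the characterization without invariance.

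\section{Preliminaries}
Throughout, $\A$ is a von Neumann algebra with unit $\I$ and a faithful normal tracial state $\varphi$. For background we refer to \cite{NS,Sp,BV}. The closed, densely defined operators affiliated with $\A$ form a $*$-algebra $\widetilde\A$, in which every injective element is invertible. The trace extends to positive elements of $\widetilde\A$, with values in $[0,\infty]$, and $\varphi(x^*x)=\varphi(xx^*)$. We write $W^*(\cdot)$ for the generated von Neumann algebra; an unbounded positive operator contributes its spectral projections. For a non-zero projection $p$, the algebra $p\A p$ carries the state $\varphi_p=\varphi/\varphi(p)$.

We fix a von Neumann subalgebra $\B\ni\I$. The trace preserving conditional expectation onto a subalgebra $\N$ is denoted by $E_\N$, and $E=E_\B$. We use the same symbols for the extensions to $L^1(\A)$ and $L^2(\A)$. On $L^2(\A)$ they are orthogonal projections, and $\A$ acts there by left multiplication.

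Subalgebras $\A_i\supset\B$ are \emph{free over} $\B$ if $E(x_1\cdots x_k)=0$ whenever $x_j\in\A_{i_j}$, $E(x_j)=0$ and $i_j\ne i_{j+1}$ for all $j$. Such products are called reduced words. Reduced words with different sequences $(i_1,\ldots,i_k)$ are orthogonal. Together with $\B$ they span a dense subspace of the $L^2$-space of the generated algebra. Variables $\X_i$ are free over $\B$ if the algebras $W^*(\B,\X_i)$ are. For $\B=\C$ this is ordinary freeness.

The commutator in the next lemma is a form of the derivation used in Voiculescu's theory of liberation \cite{V6}.

\begin{lemma}\label{Q}
Let $\X,\Y\in\A$ be self-adjoint and free over $\B$, and let $\A=W^*(\B,\X,\Y)$. There is an orthogonal projection $Q$ on $L^2(\A)$ which commutes with $\B$ and $\Y$ and satisfies
\[
QE=0,\qquad [Q,\X]=[\X,E].
\]
\end{lemma}
\begin{proof}
Let $Q$ and $Q'$ project onto the closed spans of the reduced words whose last letter lies in $W^*(\B,\X)$ and in $W^*(\B,\Y)$, respectively. The range of $Q$ is invariant under $W^*(\B,\Y)$, and the range of $Q'$ is invariant under $W^*(\B,\X)$. Since $E+Q+Q'$ is the identity, $\X$ commutes with $Q+E$.
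\end{proof}

We denote the free cumulants by $\Rr_m$ and the $\B$-valued free cumulants by $\RB_m$. The latter determine the joint distribution of a family together with $\B$, and mixed cumulants of algebras which are free over $\B$ vanish \cite{Sp}. The formula for a product in the first entry \cite[Section 3.2]{Sp} reads
\begin{align}\label{product}
\RB_{m-1}(x_1x_2,x_3,\ldots,x_m)={}&\RB_m(x_1,\ldots,x_m)\\
&+\sum_{j=2}^m\RB_{m-j+1}\big(x_1\RB_{j-1}(x_2,\ldots,x_j),x_{j+1},\ldots,x_m\big).\nonumber
\end{align}
If $\B\subset\N$ and $x_2,\ldots,x_m\in\N$, then
\begin{equation}\label{condcum}
\RB_m(x,x_2,\ldots,x_m)=\RB_m(E_\N(x),x_2,\ldots,x_m),
\end{equation}
because each term in the expansion of the cumulant into moments has the form $E(xx')$ with $x'\in\N$. If a family $(\X_i)$ is free from $\B$, then by \cite[Section 3]{NSS}, for $a_j\in\B$,
\begin{equation}\label{freefromB}
\RB_m(\X_{i_1}a_1,\ldots,\X_{i_m}a_m)=\Rr_m(\X_{i_1},\ldots,\X_{i_m})\,\varphi(a_1)\cdots\varphi(a_{m-1})\,a_m.
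\end{equation}

The free Poisson law $\nu(\lambda,\alpha)$, with rate $\lambda>0$ and jump size $\alpha>0$, has cumulants $\Rr_m=\lambda\alpha^m$. It has mass $\max\{0,1-\lambda\}$ at zero, and its remaining part has a density with support $[\alpha(1-\sqrt\lambda)^2,\alpha(1+\sqrt\lambda)^2]$. If $s$ is a standard semicircular element free from $\{x_1,\ldots,x_m\}$, then \cite[Lecture 12]{NS}
\begin{equation}\label{sxs}
\Rr_m(sx_1s,\ldots,sx_ms)=\varphi(x_1\cdots x_m).
\end{equation}
The following compression theorem is \cite[Applications 1.11 and 1.13]{NS96}.

\begin{theorem}\label{compression}
Let $\A_1,\A_2$ be free and let $f\in\A_1$ be a non-zero projection. Then $f\A_1f$ is free from the set $f\A_2f$ in $(f\A f,\varphi_f)$. For $x_j\in\A_2$, the cumulant of $fx_1f,\ldots,fx_mf$ in this space is $\varphi(f)^{m-1}\Rr_m(x_1,\ldots,x_m)$.
\end{theorem}
Note that $f\A_2f$ generates the von Neumann algebra $fW^*(f,\A_2)f$.

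\begin{definition}\label{quotient}
Let $\X_1,\ldots,\X_n\in\widetilde\A$ be positive, with sum $\V\ne0$. We write $p$ for the support projection of $\V$, and put
\[
S=\V^{1/2},\qquad \N=W^*(\B,\V),\qquad \U_i=S^{-1}\X_iS^{-1},
\]
where the inverse is taken in $p\widetilde\A p$. The $\U_i$ are the \emph{quotients}. We call $\V$ \emph{full} if $\V q\neq0$ for every non-zero projection $q\in\B$.
\end{definition}
Thus $0\le\U_i\le p$, $\sum_i\U_i=p$ and $\X_i=S\U_iS$. For two variables $\X,\Y$ we write $\U$ for the quotient of $\X$.

Fullness is automatic for $\B=\C$, and in general it is only a normalization. If $q$ is the least projection of $\B$ above $p$, one may replace $(\A,\B)$ by $(q\A q,q\B q)$. This preserves freeness over the subalgebra and does not change $p\N p$.

\begin{lemma}\label{congruence}
Let the $\X_i$ be free over $\B$, let $a$ be invertible in $\widetilde\B$, and put $\X_i'=a\X_ia^*$. Then the $\X_i'$ are free over $\B$ and give the same algebra $\N$. Their quotients are $\U_i'=w\U_iw^*$, where $w\in\N$, $w^*w=p$, and $ww^*$ is the support of $\V'=a\V a^*$.
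\end{lemma}
\begin{proof}
We have $W^*(\B,\X_i')=W^*(\B,\X_i)$, and likewise for the sums. The polar decomposition $aS=(\V')^{1/2}w$ gives the required $w$.
\end{proof}

\section{The parallel sum of $\X$ and $\I+\Y$}
In this section $\X,\Y\in\widetilde\A$ are positive and free over $\B$, and $\V=\X+\Y\neq0$. Put
\[
R=(\I+\V)^{-1},\qquad G=E(R),\qquad H=\X-\X R\X.
\]
The element $G\in\B$ is positive and injective. The operator $H$ is the parallel sum \cite{AD} of $\X$ and $\I+\Y$. Since $SRS=\I-R$,
\begin{equation}\label{HK}
H=SKS,\qquad K=\U-\U^2+\U R\U\ \ge\ \U R\U\ \ge\ 0.
\end{equation}
We will bound $H$ from above using only freeness of $\X$ and $\Y$. A condition on the quotient will then transfer these bounds to $\V$.

\begin{lemma}\label{quarter}
We have $\varphi(G^{1/2}HG^{1/2})\le\frac14$.
\end{lemma}
\begin{proof}
Assume first that $\X,\Y$ are bounded, so that $G$ is invertible in $\B$. We may take $\A=W^*(\B,\X,\Y)$. Lemma \ref{Q} gives
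\[
[Q,R]=-R[\X,E]R,\qquad [Q,\X R]=(\I-\X R)[\X,E]R.
\]
Moreover $E[Q,x]E=0$ for all $x\in\A$. With $m=E(\X R)$ we obtain
\[
m^*G=Gm,\qquad E(H)G=(\I-m)m.
\]
By the first identity $T=G^{1/2}mG^{-1/2}$ is self-adjoint. By the second, $G^{1/2}E(H)G^{1/2}=T-T^2\le\frac14\I$.

In general let $R_k,G_k,H_k$ correspond to the truncations $\X1_{[0,k]}(\X)$ and $\Y1_{[0,k]}(\Y)$. Then $R_k\ge R$, hence $G_k\ge G$ and
\[
\varphi(G^{1/2}H_kG^{1/2})\le\varphi(H_kG_k)\le\tfrac14 .
\]
By the resolvent identity $R_k\to R$ in measure, and so $H_k\to H$ in measure. Fatou's lemma \cite[Theorem 3.5]{FK} gives the claim.
\end{proof}

\begin{lemma}\label{projections}
If projections $f_1,f_2$ are free over $\B$ and $E(f_i)\le\frac1{16}\I$ for $i=1,2$, then $f_1+f_2\le\frac32\I$.
\end{lemma}
\begin{proof}
In $L^2(W^*(\B,f_1,f_2))$ let $F$ project onto the closed span of the reduced words whose first letter lies in $W^*(\B,f_1)$. If $F\zeta=0$, then $(f_1-E(f_1))\zeta$ is in the range of $F$, so
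\[
\|f_1\zeta\|_2^2=\langle E(f_1)\zeta,\zeta\rangle\le\tfrac1{16}\|\zeta\|_2^2 .
\]
If $F\zeta=\zeta$, then $(f_2-E(f_2))\zeta\perp\zeta$, and the same bound holds for $f_2$. Therefore $\|f_1f_2\|\le\|f_1(1-F)\|+\|Ff_2\|\le\frac12$. Finally, $\|f_1+f_2\|$ equals the norm of the matrix $[f_if_j]_{i,j=1}^2$, which is at most $1+\|f_1f_2\|$.
\end{proof}

\begin{lemma}\label{Hbounded}
If $\V$ is integrable and $E(\V)=\I$, then $H\le34\,\I$.
\end{lemma}
\begin{proof}
The projections $f_1=1_{(16,\infty)}(\X)$ and $f_2=1_{(16,\infty)}(\Y)$ are dominated by $\V/16$. By Lemma \ref{projections},
\[
(\I+\X)^{-1}+(\I+\Y)^{-1}\ge\tfrac1{17}(2\I-f_1-f_2)\ge\tfrac1{34}\I.
\]
With $A=\I+\Y$ we get
\[
H=A-A(A+\X)^{-1}A\le A-A(A+\I+\X)^{-1}A=\big(A^{-1}+(\I+\X)^{-1}\big)^{-1}\le34\,\I.\qedhere
\]
\end{proof}

\begin{proposition}\label{bounded}
Assume that $\V$ is full and that for some $\sigma>0$
\begin{equation}\label{lower}
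E_\N(\U x\U)\ge\sigma\varphi(x)\,p\qquad\text{for all positive }x\in p\N p.
\end{equation}
Then there is a positive injective $b\in\widetilde\B$ such that $\V_0=b^{-1/2}\V b^{-1/2}$ is bounded and $E(\V_0)=\I$.
\end{proposition}
\begin{proof}
By \eqref{HK} and \eqref{lower}, $E_\N(K)\ge cp$ with $c=\sigma\varphi(pR)>0$. For $a\in\N$ put $T=Saa^*S$ and $T_k=T1_{[0,k]}(T)\in p\N p$. Then
\[
\varphi(a^*Ha)=\varphi(K^{1/2}TK^{1/2})\ge\varphi(KT_k)\ge c\,\varphi(T_k).
\]
Letting $k\to\infty$ gives
\begin{equation}\label{domination}
\varphi(a^*Ha)\ge c\,\varphi(a^*\V a),\qquad a\in\N.
\end{equation}

Take $a=G^{1/2}$. By Lemma \ref{quarter}, $\V'=G^{1/2}\V G^{1/2}$ is integrable. Put $d=E(\V')$. If $q\in\B$ is the kernel projection of $d$, then $\varphi(q\V'q)=0$, so $SG^{1/2}q=0$. Thus $\V$ annihilates the range projection of $G^{1/2}q$, which lies in $\B$. By fullness $q=0$, that is, $d$ is injective.

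By monotone convergence, $\varphi(x^*\V'x)=\varphi(x^*dx)$ for all $x\in\widetilde\B$. Write the polar decomposition of $d^{-1/2}G^{1/2}$ as $ub^{-1/2}$, with $u\in\B$ unitary and $b\in\widetilde\B$ positive and injective. Then $\V_0=b^{-1/2}\V b^{-1/2}=u^*d^{-1/2}\V'd^{-1/2}u$ satisfies $\varphi(x^*\V_0x)=\varphi(x^*x)$ for $x\in\B$. Hence $\V_0$ is integrable and $E(\V_0)=\I$.

By Lemma \ref{congruence}, the pair $b^{-1/2}\X b^{-1/2}$, $b^{-1/2}\Y b^{-1/2}$ again satisfies \eqref{lower}. It therefore satisfies \eqref{domination} with some constant $c_0>0$. Lemma \ref{Hbounded} now yields $c_0\varphi(a^*\V_0a)\le34\,\varphi(a^*a)$ for $a\in\N$. So the spectral projection $a=1_{(34/c_0,\infty)}(\V_0)$ is zero.
\end{proof}

\section{The Lukacs property over a subalgebra}
We first identify the distribution when the variables are bounded and normalized.

\begin{proposition}\label{regression}
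Let $\X_1,\ldots,\X_n\in\A$ be positive and free over $\B$, with $E(\V)=\I$. Assume that there are numbers $\theta_i\in(0,1)$ and $\sigma>0$ such that, with $Z=\X_1-\theta_1\V$,
\[
E_\N(\X_i)=\theta_i\V\quad(1\le i\le n),\qquad E_\N(ZaZ)=\sigma\varphi(a)\V\quad(a\in\B).
\]
Then $\B,\X_1,\ldots,\X_n$ are free, and $\X_i$ has the law $\nu(\theta_i/\alpha,\alpha)$, where $\alpha=\frac{\sigma}{\theta_1(1-\theta_1)}$.
\end{proposition}
\begin{proof}
For $a_j\in\B$ put $k_m(a_1,\ldots,a_m)=\RB_m(\V a_1,\ldots,\V a_m)$. Freeness over $\B$ and \eqref{condcum} give
\begin{equation}\label{proportional}
\RB_m(\X_ia_1,\ldots,\X_ia_m)=\RB_m(\X_ia_1,\V a_2,\ldots,\V a_m)=\theta_i\,k_m(a_1,\ldots,a_m).
\end{equation}
We have $\sum_i\theta_i=1$ and $Z=(1-\theta_1)\X_1-\theta_1\sum_{i>1}\X_i$. Hence for $m\ge2$
\[
\RB_m(Za_1,Za_2,\V a_3,\ldots,\V a_m)=\theta_1(1-\theta_1)\,k_m(a_1,\ldots,a_m).
\]
Apply \eqref{product} to the entries on the left. All the inner cumulants $\RB_{j-1}(Za_2,\V a_3,\ldots,\V a_j)$ vanish by \eqref{condcum}. Using \eqref{condcum} once more, we find that the left side equals
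\[
\RB_{m-1}(Za_1Za_2,\V a_3,\ldots,\V a_m)=\sigma\varphi(a_1)\,k_{m-1}(a_2,\ldots,a_m).
\]
Since $k_1(a)=a$, it follows that $k_m(a_1,\ldots,a_m)=\alpha^{m-1}\varphi(a_1)\cdots\varphi(a_{m-1})a_m$. By \eqref{proportional} and \eqref{freefromB}, the $\X_i$ have the same joint $\B$-valued cumulants as variables with laws $\nu(\theta_i/\alpha,\alpha)$ which are free from each other and from $\B$.
\end{proof}

We can now prove the main result. The notation is that of Definition \ref{quotient}.

\begin{theorem}\label{main}
Let $n\ge2$ and let $\X_1,\ldots,\X_n\in\widetilde\A$ be non-zero, positive and free over $\B$. Assume that they are not all affiliated with $\B$, and that $\V$ is full. The following are equivalent.
\begin{enumerate}
\item[(i)] The set $\{\U_1,\ldots,\U_n\}$ is free from $p\N p$ in $(p\A p,\varphi_p)$.
\item[(ii)] There are numbers $\theta_i,\sigma_i$ such that for every $i$ and every $x\in p\N p$
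\[
E_\N(\U_i)=\theta_i\,p,\qquad E_\N(\U_ix\U_i)=\theta_i^2\,x+\sigma_i\varphi(x)\,p.
\]
\item[(iii)] We have $\X_i=b^{1/2}\PP_ib^{1/2}$, where $b\in\widetilde\B$ is positive and injective, $\PP_i\in\A$ has the law $\nu(\lambda_i,1)$ for some $\lambda_i>0$, and $\B,\PP_1,\ldots,\PP_n$ are free.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Put $\theta_i=\varphi_p(\U_i)$. For $x,x'\in p\N p$, freeness gives $\varphi_p(\U_ix')=\theta_i\varphi_p(x')$ and
\[
\varphi_p(\U_ix\U_ix')=\theta_i^2\varphi_p(xx')+\big(\varphi_p(\U_i^2)-\theta_i^2\big)\varphi_p(x)\varphi_p(x').
\]
These identities imply (ii).

(ii)$\Rightarrow$(iii). The $\U_i$ are positive and non-zero, with sum $p$, so $\theta_i\in(0,1)$. For $\U_i^\circ=\U_i-\theta_ip$ we have
\begin{equation}\label{centered}
E_\N(\U_i^\circ x\U_i^\circ)=\sigma_i\varphi(x)\,p,\qquad x\in p\N p.
\end{equation}
In particular $\sigma_i\ge0$. If all $\sigma_i$ vanished, then $\X_i=\theta_i\V$ for all $i$. In that case $\V$, and hence every $\X_i$, would be affiliated with $W^*(\B,\X_1)\cap W^*(\B,\X_2)=\B$, which is excluded. So we may assume that $\sigma_1>0$.

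The pair $\X=\X_1$, $\Y=\X_2+\cdots+\X_n$ then satisfies \eqref{lower}. Take $b$ from Proposition \ref{bounded} and replace each $\X_i$ by $b^{-1/2}\X_ib^{-1/2}$. By Lemma \ref{congruence}, condition (ii) is preserved. The variables are now bounded and $E(\V)=\I$. We have $E_\N(\X_i)=SE_\N(\U_i)S=\theta_i\V$. For $Z=S\U_1^\circ S$ and $a\in\B$, formula \eqref{centered} gives
\[
E_\N(ZaZ)=\sigma_1\varphi(SaS)\V=\sigma_1\varphi(a)\V.
\]
Proposition \ref{regression} applies. Absorbing $\alpha$ into $b$, we obtain (iii).

(iii)$\Rightarrow$(i). Put $\lambda=\sum_i\lambda_i$ and choose $t\in(0,1)$ with $t\lambda<1$. Let $(\M,\psi)$ be the free product of the following three tracial von Neumann algebras:
\begin{itemize}
\item $\B\oplus\C$, with $\psi(a\oplus z)=t\varphi(a)+(1-t)z$;
\item the algebra generated by a standard semicircular element $s$;
\item $\C^{n+1}$, containing orthogonal projections $r_1,\ldots,r_n$ with $\psi(r_i)=t\lambda_i$.
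\end{itemize}
Put $q=\I\oplus0$ and $r=\sum_ir_i$. By \eqref{sxs} and Theorem \ref{compression}, the variables $t^{-1}qsr_isq$ have the laws $\nu(\lambda_i,1)$ in $q\M q$, and they are free from each other and from $\B=q(\B\oplus\C)q$. A trace preserving isomorphism extends to affiliated operators. We may therefore assume that $\A=q\M q$ and $\PP_i=t^{-1}qsr_isq$.

The operator $c=t^{-1/2}b^{1/2}qsr$ is affiliated with $\mathcal C=W^*(\B\oplus\C,s,r)$, and
\[
\X_i=cr_ic^*,\qquad \V=cc^*.
\]
In the polar decomposition $c=Sw$ we have $w\in\mathcal C$, $ww^*=p$ and $f:=w^*w\le r$. Consequently
\begin{equation}\label{model}
\U_i=w(fr_if)w^*.
\end{equation}
Theorem \ref{compression}, applied to the projection $r\in\C^{n+1}$, shows that $\{r_1,\ldots,r_n\}$ is free from $r\mathcal Cr$ in $r\M r$. Applied again, to the projection $f\in r\mathcal Cr$, it shows that $\{fr_1f,\ldots,fr_nf\}$ is free from $f\mathcal Cf$ in $f\M f$. Conjugation by $w$ is a trace preserving isomorphism of $f\M f$ onto $p\M p$. It maps $f\mathcal Cf$ onto $p\mathcal Cp\supset p\N p$, which proves (i).
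\end{proof}

\begin{corollary}\label{scalar}
Let $n\ge2$ and let $\X_1,\ldots,\X_n\in\widetilde\A$ be free, positive, non-zero and not all scalar. Then $\{\U_1,\ldots,\U_n\}$ is free from $\V$ in $(p\A p,\varphi_p)$ if and only if there are $\alpha,\lambda_1,\ldots,\lambda_n>0$ such that $\X_i$ has the law $\nu(\lambda_i,\alpha)$ for every $i$. Freeness holds in $(\A,\varphi)$ if and only if, in addition, $\sum_i\lambda_i\ge1$.
\end{corollary}
\begin{proof}
The first statement is Theorem \ref{main} for $\B=\C$. Freeness in $(\A,\varphi)$ implies $\varphi(\U_1)\varphi(\I-p)=\varphi(\U_1(\I-p))=0$, so $p=\I$. For free Poisson variables $\varphi(p)=\min\{1,\sum_i\lambda_i\}$, and the second statement follows.
\end{proof}

\begin{remark}
Formula \eqref{model} also gives the joint law of the quotients, which does not depend on $b$. Indeed $\psi(f)/\psi(r)=1/\max\{1,\lambda\}$. So the $m$th cumulants of $(\U_i)$ in $p\A p$ are $\max\{1,\lambda\}^{1-m}$ times those of orthogonal projections with traces $\lambda_i/\lambda$. For $\lambda\le1$ the quotients are themselves orthogonal projections.
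\end{remark}

\begin{remark}
As in the classical Olkin--Rubin theorem, the way of dividing by $\V$ does not matter. If $\V=WW^*$ with $W\in\widetilde\N$, then $W=Sv$ for a partial isometry $v\in\N$ with $vv^*=p$. The quotients defined by $W$ are $v^*\U_iv$. They are free from $v^*\N v$ in $v^*\A v$ exactly when (i) holds.
\end{remark}

\section{The Lukacs property without invariance of the quotient}
Condition (i) of Theorem \ref{main} requires the quotient to be free from $\B$ and $\V$ jointly. We now assume only freeness of $\U$ and $\V$ over $\B$. Some further condition is then needed. For example, take $\B=\C^2$ and the direct sum of two free Poisson pairs with invertible sums and different ratios of rates. Then $\U$ and $\V$ are free over $\B$, but $E(\U)$ is not scalar, so condition (iii) fails.

\begin{definition}
Put $\U^\circ=\U-E(\U)$. We call $\U$ \emph{non-degenerate over} $\B$ if there is $\varepsilon>0$ such that for all finite families $a_j,a_j'\in\B$
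\begin{equation}\label{ND}
\Big\|\sum_ja_j\U^\circ a_j'\Big\|_2\ge\varepsilon\Big\|\sum_ja_j\otimes a_j'\Big\|_{L^2(\B)\otimes L^2(\B)}.
\end{equation}
\end{definition}
For $\B=\C$ this means that $\U$ is not scalar. For $\B=M_k(\C)$ and $\A=M_k(\A_0)$, it means that the $k^2$ entries of $\U$ and the unit of $\A_0$ are linearly independent.

\begin{theorem}\label{noinv}
Let $\X,\Y\in\A$ be positive and free over $\B$, and let $\V=\X+\Y$ be invertible in $\A$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\U$ and $\V$ are free over $\B$, and $\U$ is non-degenerate over $\B$.
\item[(b)] We have $\X=b^{1/2}\PP_1b^{1/2}$ and $\Y=b^{1/2}\PP_2b^{1/2}$, where $b\in\B$ is positive and invertible, $\B,\PP_1,\PP_2$ are free, and $\PP_i$ has the law $\nu(\lambda_i,1)$ with $\lambda_1+\lambda_2>1$.
\end{enumerate}
\end{theorem}

Under (a), the first two conditional moments of $\X$ given $\N$ are expressed through elements $S\gamma S$ with $\gamma\in\B$. We have to show that these $\gamma$ are scalar. In the next three lemmas we assume (a), take $\A=W^*(\B,\X,\Y)$, and use the projection $Q$ of Lemma \ref{Q}. Put
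\[
\theta=E(\U),\qquad Z=S\U^\circ S=\X-S\theta S,\qquad \rho(a)=E\big(\U^\circ E(SaS)\U^\circ\big)\quad(a\in\B).
\]
The map $\rho$ extends boundedly to $L^2(\B)$.

By a \emph{word of degree} $k$ we mean a product $x_0u_1x_1\cdots u_kx_k$ with $u_j\in W^*(\B,\U)$, $E(u_j)=0$, $x_j\in\N$, and $E(x_j)=0$ for $0<j<k$. Since $\U$ and $\V$ are free over $\B$, words of different degrees are orthogonal. For $a\in\B$ we have
\begin{equation}\label{ZaZ}
ZaZ=S\U^\circ\big(SaS-E(SaS)\big)\U^\circ S+S\big(\U^\circ E(SaS)\U^\circ-\rho(a)\big)S+S\rho(a)S.
\end{equation}
The three terms have degrees $2$, $1$ and $0$, so $E_\N(ZaZ)=S\rho(a)S$. Also $E_\N(Z)=0$. For $\zeta\in L^2(\A)$, Lemma \ref{Q} gives
\begin{equation}\label{QV}
[Q,\V]\zeta=[Q,\X]\zeta=\X E(\zeta)-E(\X\zeta)\in Z\,E(\zeta)+L^2(\N).
\end{equation}

\begin{lemma}\label{L}
The operator $S$ has no eigenvalues. There is a bounded operator $L$ on $L^2(\N)$, commuting with left multiplication by $\B$, such that
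\begin{equation}\label{Lformula}
L\big(g(S)a\big)=\varphi(a)\,g(S)-\varphi\big(g(S)a\big)\I
\end{equation}
for all bounded Borel functions $g$ and all $a\in L^2(\B)$. In particular $L$ vanishes on $L^2(\B)$.
\end{lemma}
\begin{proof}
We first extend \eqref{ND} to finite families $x_j,y_j\in\N$. By complete positivity of $E$, there are $a_{lj},a'_{jm}\in\B$ with $E(x_i^*x_j)=\sum_la_{li}^*a_{lj}$ and $E(y_jy_i^*)=\sum_ma'_{jm}(a'_{im})^*$. By freeness over $\B$,
\begin{align*}
\Big\|\sum_jx_j\U^\circ y_j\Big\|_2^2&=\sum_{i,j}\varphi\big(\U^\circ E(x_i^*x_j)\U^\circ E(y_jy_i^*)\big)=\sum_{l,m}\Big\|\sum_ja_{lj}\U^\circ a'_{jm}\Big\|_2^2\\
&\ge\varepsilon^2\sum_{l,m}\Big\|\sum_ja_{lj}\otimes a'_{jm}\Big\|^2=\varepsilon^2\Big\|\sum_jx_j\otimes y_j\Big\|^2 .
\end{align*}
As $S$ is invertible, $xZy\mapsto\varphi(y)x$ therefore defines a bounded map $\Pi$ from the closed span of $\N Z\N$ into $L^2(\N)$. Extend it by zero on the orthogonal complement, which contains $L^2(\N)$. Then $\Pi$ commutes with left multiplication by $\N$.

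Let $D$ be the restriction of $\Pi Q$ to $L^2(\N)$, and put $E_0\zeta=\varphi(\zeta)\I$. Then $D$ commutes with $\B$, $D\I=0$, and by \eqref{QV}
\[
[D,\V]=E_0 .
\]
Thus $D$ is a dual operator in the sense of Voiculescu \cite{V5}. If $f$ is the projection onto an eigenspace of $\V$, then $fE_0f=f[D,\V]f=0$, so $\varphi(f)=0$. Hence $S$ has no eigenvalues.

Define $L\zeta=\zeta+(D\zeta)\V-D(\zeta\V)$. This operator commutes with $\B$. Since $D(\V)=\I$, we have $L\I=0$, so $L$ vanishes on $L^2(\B)$. Moreover
\[
[L,\V]\zeta=\varphi(\zeta)\V-\varphi(\zeta\V)\I=[\V,E_0]\zeta .
\]
So $L+E_0$ commutes with $\V$, and hence with $g(S)$. It follows that $(L+E_0)(g(S)a)=\varphi(a)g(S)$, which is \eqref{Lformula}.
\end{proof}

\begin{lemma}\label{test}
Let $a_0\in\B$ be positive and non-zero. There is $y\in L^2(\N)$ such that $\varphi(a_0y)\ne0$ and $E(SyaS)=0$ for all $a\in\B$.
\end{lemma}
\begin{proof}
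The second condition says that $\varphi(yx)=0$ for all $x\in\B S\B S$. If no such $y$ exists, then $a_0$ belongs to the closed span of $\B S\B S$ in $L^2(\N)$. Hence $a_0S^{-1}$ belongs to the closed span of $\B S\B$.

By Lemma \ref{L}, $L$ maps $\B S\B$ into $\B+\B S$, and $L(a_0S^{-1})=a_0S^{-1}-\varphi(S^{-1})a_0$. So $a_0S^{-1}$ lies in the closure of $\B+\B S$. Taking adjoints, $S^{-1}a_0$ lies in the closure of $\B+S\B$. Applying $L$ again gives $\varphi(a_0)S^{-1}\in\C\I+\C S$. This is impossible, because $\varphi(a_0)>0$ and $S$ has no eigenvalues.
\end{proof}

Let $\K$ be the closed span of $\N\cup\N Z\B$ in $L^2(\A)$. It is also the closed span of $\N\cup\N\X\B$. The closed subspace $\{\zeta\in\K:Q\zeta\in\K\}$ contains $\I$ and $\X\B$, and by \eqref{QV} it is invariant under $\B$ and $\V$. Therefore
\begin{equation}\label{QK}
Q\K\subset\K.
\end{equation}

\begin{lemma}\label{key}
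Let $T=SwS+S\gamma S$, where $\gamma\in\B$ and $w$ is a linear combination of words of positive degree with $x_0=x_k=\I$. If $[Q,T]$ maps $L^2(\N)$ into $L^2(\N)+Z\K$, then $\gamma$ is scalar.
\end{lemma}
\begin{proof}
The element $a_0=E\big(SE((\U^\circ)^2)S\big)$ is positive and non-zero, and $\varphi(\rho(a))=\varphi(a_0a)$ for $a\in L^2(\B)$. Take the corresponding $y$ from Lemma \ref{test}. Fix $m\in\N$ with $E(m)=0$, and put $x=S^{-1}mS^{-1}$ and $W=SwS$.

\textbf{Step 1.} We show that
\begin{equation}\label{orth}
\varphi\big(Zx\cdot[Q,S\gamma S]y\big)=0.
\end{equation}
For $x'\in\N$ and $a\in\B$ we have $\varphi(x'Wy)=0$ and
\[
\varphi(aZx'Wy)=\varphi\big(x'Sw\,(SyaS)\,\U^\circ S\big)=0.
\]
The last equality holds because $SyaS$ is an $L^2$-limit of elements of $\N\cap\ker E$, and for these the argument of $\varphi$ is a combination of words of positive degree. Thus $Wy\perp\K$. Since $x^*Z\in\K$, we get from \eqref{QK} that $\varphi(Zx\cdot Q(Wy))=\langle Wy,Q(x^*Z)\rangle=0$.

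The elements $ZxW=S\U^\circ mwS$ and $ZxZ=S\U^\circ m\U^\circ S$ are combinations of words of degree at least two, while $\K$ is spanned by words of degree at most one. Hence $\varphi(ZxW\zeta)=\varphi(ZxZ\zeta)=0$ for $\zeta\in\K$. Since $Qy\in\K$, we conclude that $\varphi(Zx\cdot[Q,W]y)=0$. Also $\varphi(Zx\zeta)=0$ for $\zeta\in L^2(\N)$, so the assumption on $T$ gives $\varphi(Zx\cdot[Q,T]y)=0$. Subtracting, we obtain \eqref{orth}.

\textbf{Step 2.} We make \eqref{orth} explicit. Since $S[Q,S]+[Q,S]S=[Q,\V]$ and $S$ is positive and invertible,
\[
[Q,S]=\int_0^\infty e^{-tS}[Q,\V]e^{-tS}\,dt .
\]
By \eqref{QV}, the vector $[Q,S\gamma S]y$ is equal, modulo $L^2(\N)$, to
\[
\int_0^\infty\Big(e^{-tS}Z\,E(e^{-tS}\gamma Sy)+S\gamma e^{-tS}Z\,E(e^{-tS}y)\Big)dt.
\]
For $x'\in\N$ and $a\in L^2(\B)$ we have
\[
\varphi(Zxx'Za)=\varphi\big(xx'S\rho(a)S\big)=\varphi\big(mS^{-1}x'S\rho(a)\big).
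\]
So \eqref{orth} says that $\varphi(mv)=0$, where
\begin{gather*}
v=\int_0^\infty\big(e^{-tS}\alpha_t+\gamma Se^{-tS}\beta_t\big)\,dt,\\
\alpha_t=\rho\big(E(e^{-tS}\gamma Sy)\big),\qquad \beta_t=\rho\big(E(e^{-tS}y)\big).
\end{gather*}
The integral converges absolutely in $L^2(\N)$. As $m\in\N\cap\ker E$ was arbitrary, $v\in L^2(\B)$.

\textbf{Step 3.} By Lemma \ref{L} we have $Lv=0$. Applying \eqref{Lformula} under the integral, we get
\[
\gamma\,\big(F(S)-c\I\big)=h(S)
\]
for a constant $c$ and a continuous function $h$ on the spectrum of $S$, where
\[
F(z)=z\int_0^\infty e^{-tz}\varphi(\beta_t)\,dt=z\,\varphi\big(a_0(z\I+S)^{-1}y\big).
\]
The last expression is holomorphic off the spectrum of $-S$. It is not constant, since $F(0)=0$ and $F(\infty)=\varphi(a_0y)\ne0$. Thus $g=F-c$ has finitely many zeros on the spectrum of $S$. As $S$ has no eigenvalues, $\bar g(S)$ is injective.

Taking adjoints gives $\bar g(S)\gamma^*=\bar h(S)$. Apply $L$ to both sides. The scalar terms in \eqref{Lformula} agree, so $\varphi(\gamma^*)\bar g(S)=\bar h(S)$. Hence $\bar g(S)\big(\gamma^*-\varphi(\gamma^*)\I\big)=0$, and $\gamma$ is scalar.
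\end{proof}

\begin{proof}[Proof of Theorem \ref{noinv}]
(a)$\Rightarrow$(b). By \eqref{QV}, Lemma \ref{key} applies to $T=\X=S\U^\circ S+S\theta S$. So $\theta$ is scalar, and $0<\theta<1$ because $0\le\U\le\I$ and $\U^\circ\ne0$. Now $Z=\X-\theta\V$, and for $a\in\B$
\[
[Q,ZaZ]=(1-\theta)\big([Q,\V]aZ+Za[Q,\V]\big).
\]
By \eqref{QV}, the range of this operator lies in $L^2(\N)+Z\K$. In view of \eqref{ZaZ}, Lemma \ref{key} applies to $T=ZaZ$ and shows that $\rho(a)$ is scalar. Thus $E_\N(ZaZ)=\rho(a)\V$, and
\[
\rho(a)\varphi(\V)=\varphi(aZ^2)=\rho(\I)\varphi(a\V).
\]
With $\sigma=\rho(\I)/\varphi(\V)>0$ we have proved that
\[
E_\N(\X)=\theta\V,\qquad E_\N(ZaZ)=\sigma\varphi(a\V)\V\quad(a\in\B).
\]
Put $b=E(\V)$, which is invertible. Both identities persist when $\X,\Y$ are replaced by $b^{-1/2}\X b^{-1/2}$, $b^{-1/2}\Y b^{-1/2}$. For the new pair $E(\V)=\I$, so Proposition \ref{regression} applies. Absorbing $\alpha$ into $b$ gives the representation in (b). Invertibility of $\V$ forces $\lambda_1+\lambda_2>1$.

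(b)$\Rightarrow$(a). By Theorem \ref{main}, $\U$ is free from $\N$. In particular it is free from $\B$. So the kernel of $E$ in $W^*(\B,\U)$ is densely spanned by the products $a_0u_1a_1\cdots u_ka_k$, $k\ge1$, where $u_j\in W^*(\U)$, $a_j\in\B$, and all factors except possibly $a_0,a_k$ have trace zero. Alternating products of these with elements of $\N\cap\ker E$ are orthogonal to $\B$, by freeness of $\U$ from $\N$. Hence $\U$ and $\V$ are free over $\B$.

Freeness from $\B$ also gives equality in \eqref{ND} with $\varepsilon=\|\U^\circ\|_2$. This number is positive, since otherwise the free, non-scalar variables $\PP_1$ and $\PP_2$ would be proportional.
\end{proof}

For finite-dimensional $\B$ the theorem needs no assumption of boundedness.

\begin{corollary}\label{finite}
Let $\B$ be finite-dimensional, and let $\X,\Y\in\widetilde\A$ be positive, injective and free over $\B$. Then conditions {\rm(a)} and {\rm(b)} of Theorem \ref{noinv} are equivalent.
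\end{corollary}
\begin{proof}
It suffices to show that (a) makes $\V$ bounded and invertible, since (b) clearly does. Here $p=\I$. Condition \eqref{ND} with one summand gives $E(\U^\circ a\U^\circ)\ge\varepsilon^2\varphi(a)\I$ for positive $a\in\B$. Hence for positive $x\in\N$
\[
E_\N(\U x\U)=E(\U)xE(\U)+E\big(\U^\circ E(x)\U^\circ\big)\ge\varepsilon^2\varphi(x)\I.
\]
Since $\widetilde\B=\B$, Proposition \ref{bounded} shows that $\V$ is bounded.

Put $f_1=1_{[0,\delta]}(\X)$ and $f_2=1_{[0,\delta]}(\Y)$. By injectivity $\varphi(f_i)\to0$ as $\delta\to0$, and so $\|E(f_i)\|\to0$ because $\B$ is finite-dimensional. For small $\delta>0$, Lemma \ref{projections} gives $\V\ge\delta(2\I-f_1-f_2)\ge\frac\delta2\I$.
\end{proof}

\begin{remark}
For infinite-dimensional $\B$ we have not removed the assumption in Theorem \ref{noinv} that $\V$ is bounded and invertible, and we do not classify the solutions which fail \eqref{ND}. Neither restriction concerns Theorem \ref{main} or Corollary \ref{scalar}.
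\end{remark}

\end{document}
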